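\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\co}{\operatorname{co}}

\begin{document}

\title[Left reversible semigroups on L-embedded sets]{A short proof of the fixed point theorem for left reversible semigroups on L-embedded sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Lau and Zhang on common fixed points of left reversible semigroups of nonexpansive mappings on L-embedded convex sets. The proof works with a minimal weakly compact set that is covered by each of its images, in place of a minimal invariant set. It needs no separability and no reduction to countable subsemigroups, and so it applies to every left reversible semitopological semigroup $S$. As a consequence, $WAP(S)$ has a left invariant mean for every such $S$.
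\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

Let $C$ be a convex subset of a Banach space $E$. A mapping $T\colon C\to C$ is \emph{nonexpansive} if $\|Tx-Ty\|\le\|x-y\|$ for all $x,y\in C$. By an example of Alspach \cite{A}, such a mapping may have no fixed point even when $C$ is weakly compact. On the other hand, a discrete left reversible semigroup of nonexpansive mappings on a nonempty convex set $C$ is known to have a common fixed point in each of the following cases:
\begin{enumerate}
\item[(a)] $C$ is norm compact (Mitchell \cite{M}, extending DeMarr \cite{D});
\item[(b)] $C$ is weakly compact and has normal structure (Lim \cite{Lim});
\item[(c)] $C$ is weakly compact and the mappings are weakly continuous (Hsu \cite{Hsu}).
\end{enumerate}
Bader, Gelander and Monod \cite{BGM} used Chebyshev centers to find fixed points of affine isometries that preserve a bounded subset of an L-embedded Banach space. Lau and Zhang then introduced L-embedded sets and extended (c) to them, for semigroups that preserve a nonempty bounded subset \cite[Theorem~3.10]{LZ12}. The purpose of this paper is to simplify the proof of their theorem.

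The difficulty lies in finding a norm compact set covered by each of its images. In \cite{LZ12} this is done as follows. The semigroup is first assumed countable, so that a minimal weakly compact invariant set is norm separable. Every mapping of the semigroup is shown to be surjective on that set. Norm compactness is then quoted from \cite[Lemma~3.3]{LZ08}. This step, which goes back to Hsu (see also \cite[Lemma~5.2]{LT} and the account in \cite[Section~2]{W1}), uses Baire's theorem to find a small open set, a sequence of semigroup elements to move a countable cover into it, and a finite subcover. Finally, countability is removed by constructing countable left reversible subsemigroups. Muoi and Wong \cite[Proposition~3.13]{MW1} follow the same method for separable semitopological semigroups. Wi\'snicki \cite{W1,W2} can avoid separability by using fragmentability and an invariant measure, but he obtains the measure from distality or from an invariant mean.

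We use a different minimal object: a set $F$ that is minimal among the nonempty weakly compact sets with $F\subset T(F)$ for every mapping $T$ under consideration. Sets with this property occur in \cite[Lemma~3.4]{LZ12} and \cite{MW1,MW2}. What appears to be new is to minimize among them. If $F$ is not norm compact, then the part of $F$ where it is locally far from being norm compact has the same covering property. That part must be all of $F$, and this contradicts Mazur's theorem. The argument (Lemma~\ref{small}) uses neither orbits nor the semigroup law. It replaces both the norm compactness lemma and the countable reduction, and it makes the surjectivity step unnecessary.

Section~\ref{Prel} fixes the terminology. Section~\ref{L-embedded} contains the complete proof of the main result, Theorem~\ref{FL}. The same proof removes metrizability and joint continuity from the semitopological version \cite[Theorem~3.11]{LZ12}. In Section~\ref{WAP} we deduce that $WAP(S)$ has a left invariant mean whenever $S$ is a left reversible semitopological semigroup, an implication left open in \cite[Section~3]{LZ12} and \cite[Section~3]{LZ20}. Section~\ref{remarks} comments on the hypotheses.

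\section{Preliminaries}\label{Prel}

A \emph{semitopological semigroup} is a semigroup $S$ with a Hausdorff topology for which multiplication is separately continuous. It is \emph{left reversible} if $\overline{sS}\cap\overline{tS}\ne\emptyset$ for all $s,t\in S$. A \emph{representation} of $S$ on a set $C$ is a family $\Ss=\{T_s:s\in S\}$ of self mappings of $C$ with $T_{st}=T_s\circ T_t$. A subset $K$ of $C$ is \emph{$S$-invariant} if $T_s(K)\subset K$ for all $s$. When $C$ lies in a Banach space, $\Ss$ is \emph{nonexpansive} if each $T_s$ is. It is \emph{separately weakly continuous} on an $S$-invariant set $K$ if $(s,x)\mapsto T_sx$ is separately continuous from $S\times K$ to $K$, where $K$ carries the weak topology. For discrete $S$ this says only that each $T_s$ is weakly continuous on $K$.

We regard a Banach space $E$ as a subspace of $E^{**}$. We write $B_E$ for its closed unit ball and $\co$ for the convex hull. Following \cite[Definition~3.1]{LZ12}, a nonempty set $C\subset E$ is \emph{L-embedded} if there is a subspace $N$ of $E^{**}$ such that
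\[
\|x+\xi\|=\|x\|+\|\xi\|\qquad(x\in E,\ \xi\in N)
\]
and the weak* closure of $C$ in $E^{**}$ is contained in $C+N$. A nonempty weakly compact set is L-embedded, with $N=\{0\}$.

For a nonempty bounded set $B\subset E$ put
\[
\rho_B(u)=\sup_{b\in B}\|u-b\|\qquad(u\in E^{**}).
\]
The \emph{Chebyshev center} $W_C(B)$ is the set of points of $C$ at which $\rho_B|_C$ attains its infimum.

A \emph{filter base} is a nonempty family of nonempty sets in which the intersection of any two members contains a member. In a compact space, the closures of the members of a filter base have a common point. Apart from elementary topology, Section~\ref{L-embedded} uses only Zorn's lemma, the Banach--Alaoglu theorem, and Mazur's theorem that the weak and norm closures of a convex set coincide.

\section{Fixed points in L-embedded sets}\label{L-embedded}

The first lemma is \cite[Lemma~3.3]{LZ12} for convex sets. Its idea comes from \cite{BGM}.

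\begin{lemma}\label{center}
Let $C$ be an L-embedded convex subset of a Banach space $E$, and let $B\subset C$ be nonempty and bounded. Then $W_C(B)$ is nonempty, weakly compact and convex. It is invariant under every nonexpansive mapping $T\colon C\to C$ with $B\subset T(B)$.
\end{lemma}

\begin{proof}
The function $\rho_B$ is convex and weak* lower semicontinuous on $E^{**}$, and its sublevel sets are bounded. So its minimizers on the weak* closure of $C$ form a nonempty weak* compact convex set $Z$. Write $u\in Z$ as $u=c+\xi$ with $c\in C$ and $\xi\in N$. Then $\rho_B(u)=\rho_B(c)+\|\xi\|$, which forces $\xi=0$. Hence $Z\subset C$, so that $Z=W_C(B)$ and $Z$ is weakly compact. The last assertion follows from
\[
\rho_B(Tx)\le\sup_{b\in B}\|Tx-Tb\|\le\rho_B(x)\qquad(x\in C).\qedhere
\]
\end{proof}

\begin{defn}
Let $\Tt$ be a family of continuous self mappings of a compact Hausdorff space $K$. A set $F\subset K$ is \emph{self-covering} (for $\Tt$) if it is nonempty and closed, and $F\subset T(F)$ for all $T\in\Tt$.
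\end{defn}

A self-covering set need not be invariant. The next lemma isolates the compactness argument in the proof of \cite[Lemma~3.4]{LZ12}. It produces all the self-covering sets that we need.

\begin{lemma}\label{base}
Let $\Tt$ be a family of continuous self mappings of a compact Hausdorff space $K$, and let $\Aa$ be a filter base on $K$. Suppose that $T(A)$ contains a member of $\Aa$ for all $T\in\Tt$ and $A\in\Aa$. Then $\bigcap_{A\in\Aa}\overline A$ is self-covering. In particular, every self-covering set contains a minimal one.
\end{lemma}

\begin{proof}
The set $F=\bigcap_{A\in\Aa}\overline A$ is nonempty and closed. Let $y\in F$ and $T\in\Tt$. For each $A\in\Aa$, the closed set $T(\overline A)$ contains a member of $\Aa$, and so it contains $y$. Thus the closed sets $\overline A\cap T^{-1}(y)$ form a filter base. A point $z$ common to all of them satisfies $z\in F$ and $Tz=y$.

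A nonempty chain of self-covering sets satisfies the hypothesis on $\Aa$, so Zorn's lemma gives the last assertion.
\end{proof}

We now come to the key step.

\begin{lemma}\label{small}
Let $K$ be a weakly compact convex subset of a Banach space $E$, equipped with the weak topology. Let $\Tt$ be any family of weakly continuous nonexpansive self mappings of $K$. Then every minimal self-covering set $F\subset K$ is totally bounded in norm.
\end{lemma}

\begin{proof}
Suppose not, and choose $\delta>0$ such that finitely many closed balls of radius $2\delta$ never cover $F$. For each nonempty norm compact set $P\subset K$ let
\[
A_P=\{y\in F:\ \|y-p\|>\delta\text{ for all }p\in P\}=F\setminus(P+\delta B_E).
\]
This set is nonempty, since $P$ is covered by finitely many balls of radius $\delta$. It is weakly open in $F$, since the sum of the weakly compact set $P$ and the weakly closed set $\delta B_E$ is weakly closed. Moreover, for $T\in\Tt$ the set $T(P)$ is norm compact, and
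\[
A_{P\cup Q}=A_P\cap A_Q,\qquad A_{T(P)}\subset T(A_P).
\]
To check the inclusion, write $y\in A_{T(P)}$ as $y=Tz$ with $z\in F$. Then $\|z-p\|\ge\|y-Tp\|>\delta$ for all $p\in P$, so $z\in A_P$. By Lemma~\ref{base}, the intersection of the weak closures of the sets $A_P$ is a self-covering subset of $F$. By minimality it equals $F$. Therefore \emph{every $A_P$ is weakly dense in $F$}.

Put $U_0=F$. Given a nonempty weakly open subset $U_{n-1}$ of $F$, pick $y_n\in U_{n-1}$ and let $P_n=\co\{y_1,\dots,y_n\}$. By density and the regularity of the weak topology, there is a nonempty weakly open subset $U_n$ of $F$ whose weak closure satisfies
\[
\overline{U_n}\subset U_{n-1}\cap A_{P_n}.
\]
Let $y$ be a weak cluster point of $(y_n)$. Since $y_m\in U_n$ for $m>n$, we have $y\in\overline{U_n}\subset A_{P_n}$ for every $n$. So $y$ is at distance at least $\delta$ from $\co\{y_1,y_2,\dots\}$, although it lies in the weak closure of this convex set. This contradicts Mazur's theorem.
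\end{proof}

The last paragraph is a form of the classical argument that weakly compact sets are fragmented by the norm (see \cite{N}). The passage from $F$ to $\bigcap\overline{A_P}$ is a derivation in the spirit of Szlenk \cite{Sz}.

For discrete $S$ the following proposition is Hsu's theorem in Banach spaces. The sets $T_s(K)$ are used as in \cite{M,MW2}, and the closing average is DeMarr's device \cite{D}.

\begin{prop}\label{weak}
Let $S$ be a left reversible semitopological semigroup. Every separately weakly continuous nonexpansive representation of $S$ on a nonempty weakly compact convex subset $K$ of a Banach space has a common fixed point.
\end{prop}

\begin{proof}
By Zorn's lemma we may assume that $K$ has no proper nonempty weakly compact convex $S$-invariant subset.

Let $s,t\in S$ and $u\in\overline{sS}\cap\overline{tS}$. For $x\in K$, the set $\{v\in S: T_vx\in T_s(K)\}$ is closed and contains $sS$, so it contains $u$. The same holds with $t$ in place of $s$, whence $T_u(K)\subset T_s(K)\cap T_t(K)$. Thus the sets $T_s(K)$ form a filter base, and $T_t(T_s(K))=T_{ts}(K)$. By Lemma~\ref{base} there is a minimal self-covering set $F\subset K$ for $\{T_s:s\in S\}$. By Lemma~\ref{small} it is totally bounded.

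Lemma~\ref{center} and the minimality of $K$ give $W_K(F)=K$. In other words, $\rho_F$ has a constant value $r$ on $K$. Suppose that $r>0$. Choose $x_1,\dots,x_n\in F$ such that every $y\in F$ is within $r/2$ of some $x_i$. Every $y\in F$ is also within $r$ of all the $x_i$, so
\[
r=\rho_F\Big(\frac{x_1+\dots+x_n}{n}\Big)\le\frac1n\Big(\frac r2+(n-1)r\Big)<r,
\]
which is absurd. Hence $r=0$, and the $S$-invariant set $K$ is a single point.
\end{proof}

Our main result follows at once.

\begin{thm}\label{FL}
Every left reversible semitopological semigroup $S$ has the following fixed point property.
\begin{description}
\item[($F_{Ls}$)] Let $\Ss=\{T_s:s\in S\}$ be a nonexpansive representation of $S$ on a nonempty L-embedded convex subset $C$ of a Banach space. Assume that $\Ss$ is separately weakly continuous on each weakly compact convex $S$-invariant subset of $C$, and that some nonempty bounded set $B\subset C$ satisfies $B\subset T_s(B)$ for all $s\in S$. Then $S$ has a common fixed point in $C$, which can be chosen in $W_C(B)$.
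\end{description}
\end{thm}

\begin{proof}
By Lemma~\ref{center}, $W_C(B)$ is nonempty, weakly compact, convex and $S$-invariant. Apply Proposition~\ref{weak} to it.
\end{proof}

Taking $S$ discrete and $T_s(B)=B$ for all $s$ gives exactly the property $(F_L)$ of \cite[Theorem~3.10]{LZ12}. Taking $S$ metrizable and the representation jointly weakly continuous on the same subsets gives \cite[Theorem~3.11]{LZ12}.

\section{Left invariant means on $WAP(S)$}\label{WAP}

Let $C_b(S)$ be the Banach space of bounded continuous complex functions on $S$, and write $(\ell_sf)(t)=f(st)$ and $(r_sf)(t)=f(ts)$. The space $WAP(S)$ consists of those $f\in C_b(S)$ for which $\{\ell_sf:s\in S\}$ is relatively weakly compact. It is a closed translation invariant subspace containing the constants. A \emph{mean} on it is a functional $m$ with $\|m\|=m(1)=1$, and $m$ is \emph{left invariant} if $m(\ell_sf)=m(f)$ for all $s$ and $f$.

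We use two classical facts. By Grothendieck's double limit criterion, $\{r_sf:s\in S\}$ is relatively weakly compact for each $f\in WAP(S)$ (see \cite[Section~4.2]{BJM}). By Krein's theorem, the closed convex hull of a relatively weakly compact subset of a Banach space is weakly compact.

The corollary below is due to Hsu \cite{Hsu} when $S$ is discrete. Its proof is the usual passage from constant functions in the hulls of right orbits to invariant means (compare \cite[Section~6]{LZ12}).

\begin{cor}
If $S$ is a left reversible semitopological semigroup, then $WAP(S)$ has a left invariant mean.
\end{cor}

\begin{proof}
The set of means is weak* compact. So it suffices, given $f_1,\dots,f_n\in WAP(S)$, to find a mean $m$ with $m(\ell_tf_i)=m(f_i)$ for all $t\in S$ and all $i$.

Regard $f=(f_1,\dots,f_n)$ as an element of $C_b(S)^n$ with the maximum norm. The closed convex hull $K$ of $\{r_sf:s\in S\}$ is weakly compact, so its weak topology is that of pointwise convergence on $S$. Hence $\{r_s:s\in S\}$ is a separately weakly continuous nonexpansive representation of $S$ on $K$. Proposition~\ref{weak} gives $g\in K$ with $g(ts)=g(t)$ for all $s,t\in S$. Thus $g$ takes the value $g(t)$ throughout $\overline{tS}$. By left reversibility $g$ is a constant $(c_1,\dots,c_n)$.

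Since $g\in K$ and $(r_sf_i)(t)=(\ell_tf_i)(s)$, there are convex combinations $\mu_k$ of point evaluations such that $\mu_k(\ell_tf_i)\to c_i$ for all $t$ and $i$. Let $\mu$ be a weak* cluster point of $(\mu_k)$. Fix $a\in S$ and define a mean by $m(h)=\mu(\ell_ah)$. Then
\[
m(\ell_tf_i)=\mu(\ell_{ta}f_i)=c_i=\mu(\ell_af_i)=m(f_i).\qedhere
\]
\end{proof}

The converse fails already for discrete semigroups \cite[Theorem~4.11]{LZ08}.

\section{Some remarks}\label{remarks}

\begin{remark}
In Section~\ref{L-embedded}, left reversibility serves only to place a self-covering set inside the minimal convex set $K$. The given set $B$ cannot do this job. To see this, let $C=\{(x,y):|x|+|y|\le1\}$ in $\mathbb R^2$ with the maximum norm, and put
\[
T_\pm(x,y)=\big(-x,\ \pm(1-|x|)\big).
\]
Both mappings are nonexpansive and map $B=\{(1,0),(-1,0)\}$ onto itself. Their only fixed points are $(0,1)$ and $(0,-1)$, respectively. So Theorem~\ref{FL} fails without left reversibility.
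\end{remark}

\begin{remark}
Mazur's theorem is the step that has no weak* counterpart. Indeed, Proposition~\ref{weak} is false for weak* continuous mappings on weak* compact convex sets, as the action of a non-amenable discrete group $G$ on the means on $\ell^\infty(G)$ shows. Our argument therefore does not settle Lau's problem \cite[Question~1]{LZ12}, which concerns the weak* statement for left amenable semigroups. See \cite{B,W2} for progress on that problem.
\end{remark}

\end{document}
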